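\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{es}[teo]{Example}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\area}{\mathscr A}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\xva}{\bm X^\ast}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title[Optimal regularity of area minimizers in $\bbH^1$]{Optimal regularity for minimizers of the area functional in the first Heisenberg group}
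\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for the area of $t$-graphs in the first Heisenberg group. Under the bounded slope condition the minimizer is known to be Lipschitz continuous. We prove that its gradient has locally bounded variation, and that a one-sided condition is enough for this. For data of class $C^{1+\alpha}$, $0<\alpha\le2$, on a convex domain, the gradient is H\"older continuous with exponent $\alpha/(1+\alpha)$ away from countably many chords. These chords are absent if the boundary curve is transverse to the horizontal distribution. Examples show that the exponent is sharp for every $\alpha$, that smooth data need not give a $C^1$ minimizer, and that the variation of the gradient may be infinite near the boundary.
\end{abstract}

\maketitle

\section{Introduction}

For $z=(x_1,x_2)\in\R^2$ let $z^*:=(-x_2,x_1)$ and $\xva(z):=2z^*$. If $\Omega\subset\R^2$ is a bounded open set with Lipschitz boundary, the $t$-graph of $u\in\BV(\Omega)$ in the Heisenberg group $\bbH^1\equiv\R^2_z\times\R_t$ has sub-Riemannian area
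\[
\area(u):=\int_\Omega|\nabla u+\xva|\ud\LL^2+|D^su|(\Omega),
\]
see \cite{SCV}. We are concerned with the regularity of solutions of
\begin{equation}\label{P}
\min\{\area(u):u\in\BV(\Omega),\ u_{|\partial\Omega}=\varphi\}
\end{equation}
and, more generally, of minimizers in $\BV(\Omega)$ of
\[
\area_\varphi(u):=\area(u)+\int_{\partial\Omega}|u_{|\partial\Omega}-\varphi|\ud\HH^1 .
\]

The datum $\varphi$ satisfies the \emph{bounded slope condition} with constant $Q$ ($Q$-B.S.C.) if for every $y\in\partial\Omega$ there are affine functions $w_y^\pm$, of slope at most $Q$, such that $w_y^-\le\varphi\le w_y^+$ on $\partial\Omega$ with equality at $y$. If only the functions $w_y^-$, or only the functions $w_y^+$, are required to exist, we speak of a \emph{one-sided} B.S.C. Pinamonti, Serra Cassano, Treu and Vittone \cite[Theorem 1.1]{PSTV} proved, in every $\bbH^n$, that under the $Q$-B.S.C.\ problem \eqref{P} has exactly one solution, and that this solution is Lipschitz continuous with a constant depending on $Q$ and $\Omega$.

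Earlier existence results are due to Pauls \cite{Pa}, to Cheng, Hwang and Yang \cite{CHY} and to Cheng and Hwang \cite{CH}. Later work has treated more general integrands \cite{DLPT}, prescribed mean curvature \cite{GPPV,PV} and the dual problem \cite{MR}. To our knowledge, none of these results gives more than Lipschitz continuity for the solutions of \eqref{P}. On the other hand, there is a detailed theory of solutions that are \emph{assumed} to be of class $C^1$, see \cite{CHY2,CHMY}. In the introduction of \cite{CHMY}, Cheng, Hwang, Malchiodi and Yang express the expectation that smooth boundary values give a $C^1$ minimizer. The non-$C^1$ example in \cite{PSTV} does not decide this question, because its domain has corners.

In this paper we determine the regularity of the gradient. Our first result has the same hypotheses as the theorem of \cite{PSTV} in $\bbH^1$.

\begin{teo}\label{main}
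Let $\Omega\subset\R^2$ be a bounded open set with Lipschitz boundary and let $\varphi$ satisfy the $Q$-B.S.C. Then the solution $u$ of \eqref{P} satisfies
\[
\nabla u\in\BV_\loc(\Omega;\R^2)\qquad\text{and}\qquad\lip(u)\le Q .
\]
If $\partial\Omega$ is of class $C^{1,1}$, then $\nabla u$ is locally $\frac12$-H\"older continuous away from countably many chords, in the sense of \eqref{hold} below.
\end{teo}

The B.S.C.\ forces $\Omega$ to be convex unless $\varphi$ is affine. On convex domains we can do without it. Let $\gamma(s)$ be the counterclockwise arc-length parametrization of $\partial\Omega$ and $\nu$ the outer normal, so that $\gamma'=\nu^*$. We regard functions on $\partial\Omega$ as periodic functions of $s$ and set
\begin{equation}\label{g}
g:=\varphi'+2\gamma\cdot\nu,\qquad\text{so that}\qquad\int_{\partial\Omega}g\ud s=4|\Omega| .
\end{equation}
This is the contact form $\mathrm dt+\xva\cdot\mathrm dz$ evaluated on the tangent of the boundary curve $(\gamma,\varphi)$. Thus $g>0$ means that the curve is transverse to the horizontal distribution. This happens, for instance, if $0\in\Omega$ and $|\varphi'|<2\dist(0,\partial\Omega)$.

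\begin{teo}\label{convex}
Let $\Omega\subset\R^2$ be bounded, open and convex, and let $\varphi$ be Lipschitz continuous. Then $\area_\varphi$ has a unique minimizer $u$, which is locally Lipschitz continuous. If $\Omega$ is strictly convex, or if $g\ge0$, then $u$ is the unique solution of \eqref{P}. Moreover:
\begin{enumerate}
\item[(i)] if $\varphi'\in\BV(\partial\Omega)$, in particular under a one-sided B.S.C., then $\nabla u\in\BV_\loc(\Omega;\R^2)$;
\item[(ii)] if $0<g_0\le g\le g_1$ a.e., then $u$ is Lipschitz continuous on $\overline\Omega$ and $|\nabla u+\xva|\le4(g_1/g_0)\diam\Omega$.
\end{enumerate}
\end{teo}

We write $C^{j+a}$ for $C^{j,a}$ when $j\ge0$ is an integer and $0<a\le1$. In particular, for $\alpha=1$ and $\alpha=2$ the symbol $C^{1+\alpha}$ means $C^{1,1}$ and $C^{2,1}$.

\begin{teo}\label{holder}
In Theorem \ref{convex}, let $\partial\Omega$ and $\varphi$ be of class $C^1$. Then there is a union $S$ of at most countably many chords of $\Omega$, each with an endpoint in $\{g<0\}$, such that $\nabla u$ exists and is continuous on $\Omega\setminus S$.

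If $\partial\Omega$ and $\varphi$ are of class $C^{1+\alpha}$, $0<\alpha\le2$, and $\beta:=\alpha/(1+\alpha)$, then for every compact set $K\subset\Omega$
\begin{equation}\label{hold}
|\nabla u(z)-\nabla u(\tilde z)|\le C_K|z-\tilde z|^{\beta}\qquad\text{whenever }[z,\tilde z]\subset K\setminus S .
\end{equation}
In particular $u\in C^{1,\beta}_\loc(\Omega)$ if $g\ge0$. If $g>0$ and $\Omega$ is strictly convex, then $u\in C^{1,\beta}(\overline\Omega)$.
\end{teo}

These statements are optimal in three respects. First, $\nabla u$ can jump across a chord when $\Omega$ is a disc and $\varphi$ is a quadratic polynomial (Example \ref{exjump}). Hence $\BV_\loc$ cannot be replaced by $W^{1,1}_\loc$. The expectation of \cite{CHMY} therefore fails in general, while it is correct on convex domains when $g\ge0$. Second, the exponent $\beta$ is sharp for every $\alpha$, and $2/3$ cannot be improved even for analytic data (Example \ref{exholder}). Third, Theorem \ref{main} is false with $\BV(\Omega)$ in place of $\BV_\loc(\Omega)$, even on a disc (Example \ref{exglobal}). Our method is two-dimensional, and we claim nothing about $\bbH^n$ for $n\ge2$.

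The proofs start by rotating $\nabla u+\xva$ through a right angle. This turns the problem into a Monge problem, in which Lebesgue measure is carried to $\partial\Omega$. The device comes from the planar least gradient problem, see G\'orny, Rybka and Sabra \cite{GRS} and Dweik and Santambrogio \cite{DS}. The decomposition into transport rays is classical \cite{EG,FM}. It gives an explicit formula for $|\nabla u+\xva|$, which is an integrated form of the Codazzi-like equation of \cite{CHMY}.

The difficulty is to control the length of the rays. For general transport densities, continuity is known under geometric assumptions \cite{FGP}, and $\BV$ regularity can fail for $\BV$ data \cite{Dw}. The results closest to Theorem \ref{holder} are those of \cite{CC,CCG} on sandpiles. There the rays are the normals to $\partial\Omega$, and \cite{CCG} proves H\"older continuity of the normal distance to the cut locus for analytic boundaries. Here the directions of the rays are unknown. We use the balance of mass in sectors (Lemma \ref{balance}) to estimate the length of the rays in terms of the data alone. For the $\BV$ estimate we show that the value of the potential at the start of a ray lies below a function of bounded variation, and touches it at every local minimum. The conclusion then follows as for the one-dimensional maximal function \cite{APL}. The bound $\lip(u)\le Q$ combines the comparison results of \cite{PSTV} with the classical argument of Rad\'o and von Neumann \cite{vN}. One-sided slope conditions were introduced by Clarke \cite{Cl}.

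Section \ref{sectrans} sets up the transport problem, and Section \ref{secrays} contains the representation formula and uniqueness. Sections \ref{sechold} and \ref{secbv} contain the H\"older and the $\BV$ estimates. In Section \ref{secbsc} we prove Theorem \ref{main} and give the examples.

\section{The area functional and optimal transport}\label{sectrans}

Until the end of Section \ref{secbv}, $\Omega$ is bounded, open and convex and $\varphi$ is Lipschitz continuous. By \eqref{g}, the mutually singular measures
\[
f^+:=4\LL^2\res\Omega+g^-\HH^1\res\partial\Omega,\qquad f^-:=g^+\HH^1\res\partial\Omega
\]
have the same mass. For $u\in\BV(\Omega)$ we define
\[
\sigma_u:=\big(2z\,\LL^2-(Du)^*\big)\res\Omega+(u_{|\partial\Omega}-\varphi)\,\nu^*\,\HH^1\res\partial\Omega .
\]
In $\Omega$ we have $\sigma_u^*=Du+\xva\LL^2$, hence $|\sigma_u|(\overline\Omega)=\area_\varphi(u)$.

\begin{lem}\label{bij}
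The map $u\mapsto\sigma_u$ is a bijection from $\BV(\Omega)$ onto the set of finite vector measures $\sigma$ on $\overline\Omega$ such that $\dive\sigma=f^+-f^-$ in $\R^2$.
\end{lem}
\begin{proof}
For $u=0$ the equation follows by integrating by parts in $\Omega$ and along $\partial\Omega$. If $v$ is the extension of $u$ by zero, then $\sigma_u-\sigma_0=-(Dv)^*$, which has zero divergence. Conversely, a divergence-free measure supported in $\overline\Omega$ equals $-(Dv)^*$ for a unique $v\in\BV(\R^2)$ vanishing on the connected set $\R^2\setminus\overline\Omega$.
\end{proof}

We use the following theorem, valid for any two measures of equal mass on a compact convex set; see \cite[Section 3.1 and Theorems 4.6, 4.13]{Sa}. A \emph{plan} is a positive measure on $\overline\Omega\times\overline\Omega$ with marginals $f^+$ and $f^-$.

\begin{teo}\label{OT}
The following extrema are attained and equal:
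\[
\min_{\dive\sigma=f^+-f^-}|\sigma|(\overline\Omega)=\min_{\pi\ \mathrm{plan}}\int|z-y|\ud\pi=\max_{\lip(\psi)\le1}\int\psi\ud(f^+-f^-).
\]
The minimizers of the first problem are exactly the measures
\[
\sigma^\pi:=\int\frac{y-z}{|y-z|}\,\HH^1\res[z,y]\ud\pi(z,y),\qquad\pi\text{ an optimal plan}.
\]
\end{teo}

A maximizer $\psi$ is called a \emph{potential}. A plan $\pi$ and a $1$-Lipschitz function $\psi$ are both optimal if and only if $\psi(z)-\psi(y)=|z-y|$ on the support of $\pi$.

\begin{oss}\label{calib}
Let $u\in W^{1,1}(\Omega)$ have trace $\varphi$, and suppose that $\sigma_u=-|\sigma_u|\nabla\psi$ for a $1$-Lipschitz function $\psi$. Then $\area(u)=\int\psi\ud(f^+-f^-)\le\area_\varphi(v)$ for all $v\in\BV(\Omega)$, so $u$ is a minimizer. This does not require convexity of $\Omega$.
\end{oss}

We put $\Omega_\rho:=\{z\in\Omega:\dist(z,\partial\Omega)\ge\rho\}$, a compact convex set. We shall often use two elementary facts. The line through $z\in\Omega_\rho$ with unit direction $e$ crosses $\partial\Omega$ with $|e\cdot\nu|\ge\rho/\diam\Omega$. The arc-length parameters of the two crossing points are Lipschitz functions of $(z,e)$, with a constant depending only on $\rho$ and $\diam\Omega$.

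\section{Transport rays and uniqueness of the minimizer}\label{secrays}

In this section we express $\sigma_u$ in terms of a potential $\psi$, which is fixed from now on. A \emph{ray} is a maximal nondegenerate segment $[p,y]\subset\overline\Omega$ with $\psi(p)-\psi(y)=|p-y|$. It has \emph{initial point} $p$, \emph{final point} $y$, length $\ell:=|y-p|$ and direction $e:=(y-p)/\ell$. By the strict triangle inequality, two distinct rays can meet only at a common initial point or at a common final point. Set
\[
Y(z):=\{y\in\partial\Omega:\psi(z)-\psi(y)=|z-y|\},\qquad\Sigma:=\{z\in\Omega:\#Y(z)\ge2\}.
\]
The graph of $Y$ is closed. Each $Y(z)$ is nonempty, because $f^+$ has support $\overline\Omega$ and $f^-$ is supported in $\partial\Omega$. Hence every $z\in\Omega$ lies on a ray, and every ray that meets $\Omega$ ends on $\partial\Omega$. We call such rays \emph{inner}. An inner ray is \emph{full} if also $p\in\partial\Omega$.

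For an inner ray we define
\[
m:=\frac{g(y)}{2e\cdot\nu(y)},\qquad\mu:=m-\ell,\qquad
m_0:=\begin{cases}\dfrac{g^-(p)}{2|e\cdot\nu(p)|}&\text{if the ray is full},\\ 0&\text{otherwise}.\end{cases}
\]
Here we fix a bounded Borel representative of $g$, and an outer normal at each corner. The ray through $z\in\Omega$ is unique if $z\notin\Sigma$; if $z\in\Sigma$ we choose one. In this way all these quantities become functions of $z$. We also put
\[
\tau(z):=|z-p|,\qquad d(z):=|y-z| .
\]
Thus $\tau+d=\ell$, and $\tau=0$ on $\Sigma$. Quantities attached to a second point $\tilde z$ carry a tilde.

\begin{lem}\label{basic}
{\rm(i)} If $\tau,d,\tilde d\ge r>0$, then $|e-\tilde e|\le3|z-\tilde z|/r$.

{\rm(ii)} The set $\{\tau=0\}$ is Lebesgue negligible.

{\rm(iii)} The set $N$ of points of $\partial\Omega$ that are corners or belong to two rays is countable.
\end{lem}
\begin{proof}
We use the inequality $|a|\le(|a|^2+b^2)/(2b)$, $b>0$, and set $v:=\tilde z-z$.

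(i) We have
\[
3r=\psi(\tilde z)-\psi(z+re)+\psi(z-re)-\psi(\tilde z+r\tilde e)\le|v-re|+|v+r(e+\tilde e)| .
\]
Taking $b=r$ in the first term and $b=2r$ in the second, we find that $X:=r|e-\tilde e|$ satisfies $X^2\le2|v|X+3|v|^2$. Hence $X\le3|v|$.

(ii) The set $\Sigma$ is negligible, since $\psi$ is not differentiable there. For $z,\tilde z\in\Omega_\rho\setminus\Sigma$ the inequality $d+\tilde d\le|\tilde z-y|+|z-\tilde y|$ gives $(\tilde e-e)\cdot v\ge-|v|^2/\rho$. So for $0<t<\rho/2$ the map $z\mapsto z+te(z)$ shrinks distances at most by a factor $2$. It follows that $|\{\tau=t\}|\ge\frac14|\{\tau=0\}\cap\Omega_\rho|$ for all such $t$. The sets on the left are disjoint, so the right-hand side is zero.

(iii) Suppose that $\gamma(s)$ is not a corner and is the initial point of two rays, with directions $e_1\ne e_2$. Since $e_i\cdot\nu\le0$, the numbers $a_i:=e_i\cdot\nu^*$ are different. Comparing with the final points we get $\psi(\gamma(s+h))\le\psi(\gamma(s))-a_ih+o(h)$ for $i=1,2$. If $a$ is a rational number strictly between $a_1$ and $a_2$, the function $\psi(\gamma(s))+as$ has a strict local maximum at $s$. There are only countably many such points. Common final points give strict local minima in the same way.
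\end{proof}

\begin{prop}\label{formula}
The functional $\area_\varphi$ has a unique minimizer $u$. One has $\mu\ge0$ a.e.\ in $\Omega$, and $\sigma_u\res\Omega=De\,\LL^2$ with
\begin{equation}\label{D}
D=|\nabla u+\xva|=2\tau+\frac{2(m_0+\tau)\,\ell\,\mu}{\mu d+(m_0+\ell)\tau}.
\end{equation}
The function $u$ is locally Lipschitz continuous. If $\Omega$ is strictly convex or $g\ge0$, then $u_{|\partial\Omega}=\varphi$.
\end{prop}
\begin{proof}
By Lemma \ref{bij} and Theorem \ref{OT} minimizers exist, and each of them satisfies $\sigma_u=\sigma^\pi$ for an optimal plan $\pi$.

\emph{Step 1: coordinates along the rays.}
Let $J\subset\Omega$ be a compact segment with unit normal $\nu_J$, let $r>0$, and put $F:=\{x\in J:\tau,\,d,\,e\cdot\nu_J\ge r\}$. Countably many sets of this kind meet all the inner rays. By Lemma \ref{basic}, $e$ is Lipschitz on $F$. So is $y$, and so is $p$ on the part of $F$ that lies on full rays.

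The map $(x,t)\mapsto x+te(x)$ is Lipschitz and injective on $\{x\in F,\ -\tau(x)<t<d(x)\}$. Its Jacobian $w(x,t)$ is affine in $t$, and we orient $J$ so that $w(x,0)>0$. For a.e.\ $x$ we have $w(x,t)\ge0$ on the whole interval. Indeed, at a density point of $F$ where $e$ is differentiable and $\tau$ is approximately continuous, a change of sign would make nearby rays cross the ray of $x$.

Write $w_p,w_z,w_y$ for the values of $w$ at $p$, at a point $z$ of the ray and at $y$. Then
\begin{equation}\label{w}
\ell w_z=w_p\,d+w_y\,\tau,\qquad w_y=|\partial_xy|\,e\cdot\nu(y),
\end{equation}
and $w_p=|\partial_xp|\,|e\cdot\nu(p)|$ on full rays.

\emph{Step 2: the formula.}
The plan sends the mass at a.e.\ $z\in\Omega$ to $y(z)$. Hence the rays that end in $N\cup\{g\le0\}$, an $f^-$-null set, fill a negligible set, and we discard them. The final point of any other inner ray receives mass only from that ray. The initial point $p$ of a full ray sends its mass to $y$, unless $p\in N$. The set $N$ carries no mass, and $w_p=0$ for a.e.\ $x$ with $p(x)\in N$. Initial points in $\Omega$ carry no mass, by Lemma \ref{basic}(ii).

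We apply the area formula to the rays through an arbitrary Borel subset of $F$. The mass that reaches the final points gives, for a.e.\ $x$,
\[
2mw_y=2m_0w_p+4\int_{-\tau(x)}^{d(x)}w\ud t=2m_0w_p+2\ell(w_p+w_y).
\]
Therefore
\begin{equation}\label{wp}
\mu w_y=(m_0+\ell)w_p,\qquad mw_y\ge\ell w_z>0
\end{equation}
for $z$ in the open ray, and so $\mu\ge0$. In the same way, the mass that passes through $z$ is $2m_0w_p+2\tau(w_p+w_z)$ per unit length of $J$. Hence, on the union of these rays, $\sigma^\pi=De\,\LL^2$ with
\[
Dw_z=2m_0w_p+2\tau(w_p+w_z).
\]
Together with \eqref{w} and \eqref{wp} this gives \eqref{D}. On $\Omega_\rho$ the function $m_0$ is bounded and $D\le2\tau+2(m_0+\tau)\ell/\rho$. So $u$ is locally Lipschitz.

\emph{Step 3: uniqueness and boundary values.}
The field $De$ does not depend on $\pi$. Hence two minimizers differ by a constant $c$, and the corresponding measures differ by $c\,\nu^*\HH^1\res\partial\Omega$. Now $\sigma^\pi\res\partial\Omega$ is concentrated on rays contained in $\partial\Omega$. It therefore vanishes on the set of final points of inner rays outside $N$. This set has positive length, since its $f^-$-measure is at least $4|\Omega|$. Thus $c=0$.

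If $\Omega$ is strictly convex, no ray is contained in $\partial\Omega$. If $g\ge0$, then $\pi$-a.e.\ segment starts in $\Omega$. In both cases $\sigma^\pi\res\partial\Omega=0$, that is, $u_{|\partial\Omega}=\varphi$.
\end{proof}

From now on $\sigma$ denotes the function $De$, defined by \eqref{D} where $\tau>0$ and by $0$ where $\tau=0$. Put
\[
k:=\mu+\tau=m-d,\qquad Z:=\mu d+\ell\tau=kd+\tau^2 .
\]
Then \eqref{D} reads
\begin{equation}\label{split}
D=D_0+E,\qquad D_0:=2\tau+\frac{2\tau\ell\mu}{Z},\qquad E:=m_0\mu\,\frac{2\ell kd}{Z(Z+m_0\tau)} .
\end{equation}
The term $E$ vanishes off the full rays. At points of $\Omega_\rho$ on full rays we have $\tau\ge\rho$ and $Z\ge\rho^2$. In particular $2\tau\le D\le C\tau$ on $\Omega_\rho$.

\section{H\"older continuity of the gradient}\label{sechold}

In this section $\partial\Omega$ and $\varphi$ are of class $C^1$. Whenever $\alpha$ or $\beta$ appears, they are of class $C^{1+\alpha}$. Constants may depend on $\Omega$, $\varphi$ and $\rho$. For $q\in\overline\Omega$ we define a function on $\partial\Omega$ by
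\[
G_q:=g-2(\gamma-q)\cdot\nu=\varphi'+2q\cdot\nu .
\]
If $z$ lies on an inner ray $[p,y]$, then $G_z(y)=2k\,e\cdot\nu(y)$ and $G_p(y)=2\mu\,e\cdot\nu(y)$.

\begin{lem}\label{balance}
{\rm(i)} Every inner ray has $\mu\ge0$. In particular $G_z(y)\ge0$ and $g(y)>0$ for $z\in\Omega$ and $y\in Y(z)$.

{\rm(ii)} If $q\in\Sigma$ and $y_1,y_2\in Y(q)$ are distinct, then $G_q$ has zero integral on both arcs with endpoints $y_1,y_2$. If $[p,y]$ is a full ray, then $G_p$ has zero integral on both arcs with endpoints $p,y$.

{\rm(iii)} If a ray has initial point $p\in\Omega$, then $p\in\overline\Sigma$. If also $\mu>0$, then $p\in\Sigma$.
\end{lem}
\begin{proof}
(i) Approximate an interior point $z$ of the ray by points where $\mu\ge0$. Since $Y(z)=\{y\}$, their final points converge to $y$, and we get $m\ge d(z)$. Now let $z\to p$.

(ii) The segments $[q,y_1]$ and $[q,y_2]$ divide $\overline\Omega$ into two sectors. No ray joins a point of one to a point of the other, and the two segments carry no mass. So for each sector $V$, with arc $\Gamma$,
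\[
\int_\Gamma g\ud s=4|V|=2\int_\Gamma(\gamma-q)\cdot\nu\ud s .
\]
The same argument applies to the two sides of a full ray.

(iii) Since $\psi(z)=\min_{y\in\partial\Omega}(\psi(y)+|z-y|)$, the function $\psi$ is of class $C^1$ on $\Omega\setminus\overline\Sigma$, with $\nabla\psi=-e$. If $p\notin\overline\Sigma$, Peano's theorem gives a solution of $\dot z=\nabla\psi(z)$ starting at $p$. It has unit speed and $\psi$ increases along it at unit rate. So it is a segment that prolongs the ray, which is impossible.

Now let $q_j\in\Sigma$ converge to $p$. If $Y(p)=\{y\}$, then the sets $Y(q_j)$ converge to $y$. By (ii), $G_{q_j}$ has a zero converging to $y$. Hence $G_p(y)=0$, that is, $\mu=0$.
\end{proof}

The exponent $\beta$ comes from the next estimate.

\begin{prop}\label{tau}
The function $\tau$ is continuous in $\Omega$. For data of class $C^{1+\alpha}$ it is $\beta$-H\"older continuous on each $\Omega_\rho$.
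\end{prop}
\begin{proof}
\emph{Step 1.} Let $z\in\Omega_\rho$ lie on the ray $[p,y]$, and let $x\in(p,z]$. We claim that
\begin{equation}\label{key}
\tau(x)\le C\dist(x,\Sigma\cup\partial\Omega)^\beta .
\end{equation}
Write $t:=\tau(x)$. By convexity $B(x,ct)\subset\Omega$, where $c:=\rho/\diam\Omega$. So it is enough to consider $q\in\Sigma$ such that $\eta:=|q-x|/t$ is smaller than a suitable constant.

The rays from $q$ then have length at least $ct/2$. By Lemma \ref{basic}(i) their directions are within $C\eta$ of $e$. Hence they meet $\Omega_{\rho/2}$ and end within $C\eta$ of $y$. Consider the short arc between two points of $Y(q)$. By Lemma \ref{balance}, $G_q$ is nonnegative at its endpoints and has zero mean on it. So $G_q$ attains a nonpositive minimum in the interior of the arc. If $\alpha>1$, then $G_q'$ vanishes at this minimum. For every $\alpha\in(0,2]$ we obtain $G_q(y)\le C\eta^\alpha$. On the other hand, for $\eta\le c/2$,
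\[
G_q(y)=G_p(y)+2(q-p)\cdot\nu(y)\ge2ct-2\eta t\ge ct .
\]
Thus $t^{1+\alpha}\le C|q-x|^\alpha$, which proves \eqref{key}. For $C^1$ data, $\eta^\alpha$ is replaced by a modulus of continuity, and we find that $\tau(x)\to0$ uniformly as $\dist(x,\Sigma\cup\partial\Omega)\to0$.

\emph{Step 2.} Let $z,\tilde z\in\Omega_\rho$ with $\tau>\tilde\tau$, and put $\delta:=|z-\tilde z|$. Lemma \ref{basic}(i) gives $|e-\tilde e|\le C\delta/\tau$. So the point $x:=z-\tilde\tau e$ is within $C\delta$ of $\tilde p$, and $\tilde p\in\overline\Sigma\cup\partial\Omega$. Since $\tau(x)=\tau-\tilde\tau$, Step 1 gives the conclusion.
\end{proof}

For $\alpha>1$ we need one more inequality.

\begin{lem}\label{glaeser}
Let $1<\alpha\le2$. If $z\in\Omega_\rho$, $\tau(z)>0$ and $y(z)=\gamma(s)$, then $|G_z'(s)|\le Ck^{1-1/\alpha}$, where $k=k(z)$.
\end{lem}
\begin{proof}
We may assume that $k$ is small. Put $x:=z+ke$. Then $\tau(x)\ge k$, $G_x(s)\le4k$ and $|G_x'-G_z'|\le Ck$. Let $t:=k^{1+1/\alpha}$ and $x_\pm:=x\pm te^*$. By Lemma \ref{basic}(i), all rays that meet $[x_-,x_+]$ have direction within $3k^{1/\alpha}$ of $e$. The rays of $x_\pm$ end at points $\gamma(s_\pm)$ with $s_-\le s\le s_+$ and $|s_\pm-s|\le Ck^{1/\alpha}$.

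Let $V$ be the region bounded by $[x,x_+]$, the rays of $x$ and $x_+$, and the arc $\gamma([s,s_+])$. Rays can enter $V$ but cannot leave it, so $\int_s^{s_+}g\ge4|V|$. The region $V$ consists of the sector with vertex $x$ over the arc and of the triangle with vertices $x,x_+,\gamma(s_+)$. Therefore
\[
\int_s^{s_+}G_x\ge2t\,(\gamma(s_+)-x)\cdot e\ge\rho t ,
\]
and the same bound holds on $[s_-,s]$.

Let $\Lambda:=|G_x'(s)|$. On $[s_-,s_+]$ the oscillation of $G_x'$ is at most $C_1k^{1-1/\alpha}$. If $\Lambda\ge2C_1k^{1-1/\alpha}$, then $G_x(s+h)\le4k-\Lambda|h|/2$ on one of the two intervals. Integrating, we get $\rho t\le16k^2/\Lambda$. In either case $\Lambda\le Ck^{1-1/\alpha}$.
\end{proof}

\begin{proof}[Proof of the interior statements of Theorem \ref{holder}]
Since $\nabla u=\sigma^*-\xva$ a.e.\ and $u$ is locally Lipschitz, $u$ is differentiable, with this gradient, at every point where $\sigma$ is continuous. We treat the two terms of \eqref{split} separately.

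\emph{Step 1: the field $D_0e$ is continuous, and locally $\beta$-H\"older continuous.}
The functions $e,d,m$ are continuous at points where $\tau>0$, and $D_0\le C\tau$ on $\Omega_\rho$. So continuity follows from Proposition \ref{tau}.

Let $z,\tilde z\in\Omega_\rho$ and $\delta:=|z-\tilde z|\le1$. If $\min\{\tau,\tilde\tau\}\le\delta^\beta$, then $D_0+\tilde D_0\le C\delta^\beta$. Otherwise put $\eta:=\delta/\tau\le\delta^{1-\beta}$, so that $\eta^\alpha\le\delta^\beta$. We have $|e-\tilde e|+|y-\tilde y|+|d-\tilde d|\le C\eta$. With $\lambda:=\tau/k\in(0,1]$,
\[
D_0=2\tau\Big(1+\frac{(\tau+d)(1-\lambda)}{d+\lambda\tau}\Big),\qquad
\tau|\lambda-\tilde\lambda|\le|\tau-\tilde\tau|+\frac\tau k\,|k-\tilde k| .
\]
Since $d\ge\rho$, it follows that
\[
|D_0e-\tilde D_0\tilde e|\le C\Big(\delta^\beta+\frac\tau k\,|k-\tilde k|\Big).
\]
Recall that $k=G_z(y)/(2e\cdot\nu(y))$. If $\alpha\le1$, then $|k-\tilde k|\le C\eta^\alpha\le C\delta^\beta$. If $\alpha>1$, Lemma \ref{glaeser} gives $|k-\tilde k|\le C(k^{1-1/\alpha}\eta+\eta^\alpha+\delta)$. Since $k\ge\tau\ge\delta^\beta$,
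\[
\frac\tau k\,k^{1-1/\alpha}\eta=\delta k^{-1/\alpha}\le\delta^{1-\beta/\alpha}=\delta^\beta .
\]

\emph{Step 2: the exceptional chords.}
Let $S$ be the union of the full rays with $m_0\mu>0$ and $p\in N$. These rays have $g(p)<0$. By Lemma \ref{balance}(ii), $G_p$ has zero mean between the final points of any two full rays from $p$. So the rays with $\mu>0$ are isolated among the full rays from $p$. Hence $S$ consists of countably many chords.

Let $z\in\Omega\setminus S$ lie on a full ray $[p,y]$ with $m_0\mu>0$. We claim that all points near $z$ lie on full rays. If not, the continuity of $\tau$ and $e$ at $z$ shows that $p$ is a limit of initial points in $\Omega$. So $p$ is a limit of points $q_j\in\Sigma$. Since $p\notin N$, we have $Y(p)=\{p,y\}$. The sets $Y(q_j)$ cannot accumulate at $p$, because $g>0$ on them and $g(p)<0$. So they converge to $y$. As in Lemma \ref{balance}(iii) we get $\mu=0$, a contradiction.

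\emph{Step 3: the field $Ee$.}
Let $W$ be the set of points of $\Omega$ on full rays. It is relatively closed. On $W\cap\Omega_\rho$ we have $\tau,d\ge\rho$, so $e,p,y$ are Lipschitz there. By \eqref{split}, the restriction of $Ee$ to $W\cap\Omega_\rho$ is continuous, and H\"older continuous with exponent $\min\{\alpha,1\}\ge\beta$.

Moreover $E=0$ on $\Omega\setminus W$ and, by Step 2, on $(\Omega\cap\partial W)\setminus S$. Hence $Ee$ is continuous at every point of $\Omega\setminus S$. If $[z,\tilde z]\subset\Omega_\rho\setminus S$ with $z\in W$ and $\tilde z\notin W$, we compare $z$ with a point of $[z,\tilde z]\cap\partial W$ and obtain $E(z)\le C|z-\tilde z|^\beta$. This proves \eqref{hold}.
\end{proof}

\section{The total variation of the gradient}\label{secbv}

We now label the rays by their final points. Let $A:=\{s:g(s)>0\}$. For a ray ending at $\gamma(s)$ we write
\[
e=\sin\theta\,\nu+\cos\theta\,\nu^*=(\cos\omega,\sin\omega),\qquad0<\theta<\pi .
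\]

\begin{lem}\label{param}
Let $\Omega$ be strictly convex and let $\partial\Omega,\varphi$ be of class $C^1$. Then $\gamma(s)$ is a final point if and only if $s\in A$, and in this case it lies on exactly one ray. On $A$ the function $\ell$ is continuous, $e$ is locally Lipschitz, and
\begin{equation}\label{ode}
\omega'=\frac{\sin\theta}\ell\Big(1-\frac\mu{m_0+\ell}\Big)\qquad\text{a.e.}
\end{equation}
The map $(s,r)\mapsto\gamma(s)-re(s)$ is a locally bi-Lipschitz homeomorphism from $\{s\in A,\ 0<r<\ell(s)\}$ onto $\{\tau>0\}$.
\end{lem}
\begin{proof}
All rays are inner. Take a short segment $J$ that crosses a given ray at an interior point. By Proposition \ref{tau}, $\tau$ is bounded below on $J$. The map from $x\in J$ to the parameter of $y(x)$ is monotone and Lipschitz. Its derivative is bounded away from zero by \eqref{w} and \eqref{wp}. So it is bi-Lipschitz onto an interval.

Thus every ray belongs to a continuous family of rays whose final points fill an open arc. Two rays with the same final point would give a whole arc in $N$, against Lemma \ref{basic}(iii). With $s$ as parameter we have $w_y=\sin\theta$ and $w_p=\sin\theta-\ell\omega'$, so \eqref{ode} follows from \eqref{wp}. Final points lie in $\{g>0\}$ by Lemma \ref{balance}(i). It remains to prove the converse.

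Suppose that $g(y_0)>0$ and that $y_0$ is not a final point. Fix an open arc $\Gamma\ni y_0$ such that $G_q>0$ on $\Gamma$ for all $q$ near $y_0$. The arc $\Gamma_r$ of radius $r$ about $y_0$ receives mass at least $cr$. The lengths of the rays ending in $\Gamma_r$ tend to zero uniformly as $r\to0$, for otherwise a ray would end at $y_0$. For small $r$, Lemma \ref{balance} shows that these rays are not full, that their initial points $p$ lie in $\Sigma$, and that $Y(p)\not\subset\Gamma$. In the limit we find a ray $[y_0,y_1]$ starting at $y_0$. Its direction $e_1$ satisfies $e_1\cdot\nu(y_0)<0$.

Since the mass received by $\Gamma_r$ comes from $\Omega$, there are points $z_r\to y_0$ with $y(z_r)\in\Gamma_r$ and $|z_r-y_0|\ge c\sqrt r$. Then
\begin{align*}
|z_r-y_0|-2r&\le\psi(z_r)-\psi(y_0)\le|z_r-y_1|-|y_0-y_1|\\
&=-e_1\cdot(z_r-y_0)+o(|z_r-y_0|).
\end{align*}
So $(z_r-y_0)/|z_r-y_0|\to-e_1$. This contradicts $(z_r-y_0)\cdot\nu(y_0)\le0$.
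\end{proof}

\begin{proof}[End of the proof of Theorem \ref{holder}]
Let $\Omega$ be strictly convex and $g>0$. By Lemma \ref{param}, $e$ is a Lipschitz transverse field on the whole of $\partial\Omega$, and $\ell\ge2r_0$ for some $r_0>0$. If $r_0$ is small, $(s,r)\mapsto\gamma(s)-re(s)$, $0\le r\le r_0$, is a bi-Lipschitz parametrization of a collar of $\partial\Omega$. The functions $m(s)$ and $\ell(s)=r_0+\tau(\gamma(s)-r_0e(s))$ are $\beta$-H\"older continuous. In the collar $E=0$ and $Z\ge r_0^2$. So $\sigma$ is $\beta$-H\"older continuous there, by \eqref{split}.
\end{proof}

The following a priori estimate is the main step towards Theorem \ref{main}. Its constant does not involve pointwise bounds on the curvature.

\begin{prop}\label{bv}
Let $\partial\Omega$ be smooth with curvature $\kappa>0$, and let $\varphi$ be smooth. Then the total variation of $\sigma$ in the interior of $\Omega_\rho$ is at most a constant $C$, which depends only on $\rho$ and on upper bounds for $\diam\Omega$, $\sup|g|$ and $\int|g'|$.
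\end{prop}
\begin{proof}
All constants in this proof have the stated dependence. Recall that $\int\kappa\ud s=2\pi$ and $\theta'=\kappa-\omega'$.

\emph{Step 1: the variation of the direction.}
Let $L(s,\theta)$ be the line through $\gamma(s)$ with direction $\sin\theta\,\nu+\cos\theta\,\nu^*$, and put
\[
\chi(s,\theta):=\big(1-2\dist(L(s,\theta),\Omega_\rho)/\rho\big)^+ .
\]
Then $|\partial_\theta\chi|\le C$ and $|\partial_s\chi|\le C(1+\kappa)$. Where $\chi>0$ the line meets $\Omega_{\rho/2}$. Below, $\chi$ without arguments stands for $\chi(s,\theta(s))$.

For a ray that is not full, \eqref{ode} gives $\omega'=\sin\theta\,(2\ell-m)/\ell^2\le1/m$, and $g\le2m$. For a full ray with $\chi>0$ it gives $\omega'\le1/\ell\le1/\rho$. Hence $g\chi\theta'\ge-C$ a.e.\ on $A$. The function
\[
H(s):=g(s)\int_0^{\theta(s)}\chi(s,t)\ud t
\]
satisfies $|H'-g\chi\theta'|\le C(1+\kappa+|g'|)$. It tends to zero at the ends of each component of $A$, or is periodic if $g>0$ everywhere. Integrating the nonnegative function $g\chi\theta'+C$ over each component, we obtain
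\[
\int_Ag\chi|\theta'|\ud s\le C .
\]

So $b:=g\chi^2$, extended by zero outside $A$, is continuous and has variation at most $C$. If the ray ending at $\gamma(s)$ contains a point $z\in\Omega_\rho$, then $b(s)=g(s)\ge2(\gamma(s)-z)\cdot\nu(s)\ge2\rho$. By Banach's indicatrix theorem, some value $t\in(\rho,2\rho)$ is taken by $b$ at most $C$ times. Therefore the parameters of the rays that meet $\Omega_\rho$ are covered by the interiors of at most $C$ compact intervals $I\subset A$, shorter than $\partial\Omega$, on which $b\ge\rho$.

Fix such an interval $I$. The corresponding lines meet $\Omega_{\rho/2}$, and
\begin{equation}\label{vare}
\sin\theta\ge\frac1C\ \text{ on }I,\qquad\int_I|\omega'|\ud s+\Var(m;I)\le C .
\end{equation}

\emph{Step 2: the variation of the length.}
Let $T(s):=\psi(p(s))=\psi(\gamma(s))+\ell(s)$. Let $T^\sharp(s)$ be the maximum of $\psi$ on the chord of $\overline\Omega$ that contains the ray. By \eqref{vare} the endpoints of this chord have variation at most $C$ on $I$, and so does $T^\sharp$. Hence the continuous function
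\[
O:=\min\{\psi\circ\gamma+m,\ T^\sharp\}
\]
satisfies $T\le O$ and $\Var(O;I)\le C$. We claim that \emph{$T=O$ at every interior local minimum $s_0$ of $T$.}

Suppose that $T(s_0)<O(s_0)$. Then $\mu(s_0)>0$ and the ray is not full. By Lemma \ref{balance}(iii), a second ray $[p,y_2]$ starts at $p=p(s_0)$, with direction $e_2\ne e$. Also $e_2\ne-e$, for otherwise $T(s_0)=T^\sharp(s_0)$.

Near $s_0$ the rays are not full, so $\omega$ is of class $C^1$ by \eqref{ode}. The function $\psi(p(s))-|\gamma(\cdot)-p(s)|$ touches $\psi\circ\gamma$ from below at $s$. Thus $(\psi\circ\gamma)'=-\cos\theta$ a.e., and $\psi\circ\gamma$ is of class $C^1$ as well. Since $T(s)\ge T(s_0)$ near $s_0$, the point
\[
z(s):=\gamma(s)-\big(T(s_0)-\psi(\gamma(s))\big)e(s)
\]
lies on the ray ending at $\gamma(s)$, and $\psi(z(s))=\psi(p)$. We have $z(s_0)=p$ and
\[
z'(s_0)=(\sin\theta-\ell\omega')\,e^*=\frac{\mu\sin\theta}\ell\,e^*\ne0 .
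\]
Now $|z(s)-y_2|\ge\psi(p)-\psi(y_2)=|z(s_0)-y_2|$. Differentiating at $s_0$ gives $e_2\cdot e^*=0$, that is, $e_2=\pm e$. This contradiction proves the claim.

On a component of $\{T<O\}$ the function $T$ has no interior local minimum. So it is nondecreasing up to a maximum point and nondecreasing afterwards. If $T=O$ at both endpoints, the variation of $T$ on the component is therefore at most that of $O$. There are at most two other components, and on each of them the variation of $T$ is at most $2\diam\Omega$. Given a partition of $I$, add to it the endpoints of the components that it meets. We obtain $\Var(T;I)\le\Var(O;I)+4\diam\Omega$. Hence
\begin{equation}\label{varl}
\Var(\ell;I)+\Var(\mu;I)\le C .
\end{equation}

\emph{Step 3: the full rays.}
Let $B\subset I$ be the closed set of parameters of full rays. These chords do not cross, and their initial points are not in $\gamma(I)$. So $p(s)$ moves monotonically along $\partial\Omega\setminus\gamma(I)$ as $s$ increases in $B$. With \eqref{vare} this gives $\Var(m_0;B)\le C$. Let $\bar m_0\ge0$ be an extension of $m_0|_B$ to $I$ with the same supremum and variation ($\bar m_0:=0$ if $B=\emptyset$). We claim that $\xi:=m_0\mu$, which vanishes off $B$, satisfies
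\begin{equation}\label{varxi}
\Var(\xi;I)\le C .
\end{equation}
Since $\Var(\xi;B)\le C$, it suffices to bound the sum of $\xi(s_1)+\xi(s_2)$ over the components $(s_1,s_2)$ of $I\setminus B$ with $s_1,s_2\in B$.

If $p(s_1)=p(s_2)=p$, then $G_p$ has a zero in $[s_1,s_2]$ by Lemma \ref{balance}(ii). Thus
\[
\mu(s_1)+\mu(s_2)\le C\int_{s_1}^{s_2}(|g'|+\kappa)\ud s .
\]
If $p(s_1)\ne p(s_2)$, let $\Gamma$ be the closed arc between these points that is disjoint from $\gamma(I)$. Suppose that $g<0$ on $\Gamma$. The mass on $\Gamma$ cannot cross the two chords, so it goes to $\gamma([s_1,s_2])$. By Lemma \ref{param} this gives a full ray with parameter in $(s_1,s_2)$, which is impossible. So $g^-$ vanishes somewhere on $\Gamma$, and
\[
m_0(s_1)+m_0(s_2)\le C\int_\Gamma|g'|\ud s .
\]
Neither the intervals nor the arcs $\Gamma$ overlap, and $\mu,m_0\le C$. Summing, we obtain \eqref{varxi}.

\emph{Step 4: conclusion.}
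Let $U$ be the intersection of $\{\tau>0\}$ with the interior of $\Omega_\rho$. On bounded subsets of $\{\tau,\mu\ge0,\ d\ge\rho\}$ we have $Z\ge\rho(\tau+\mu)$, so $D_0$ is a Lipschitz function of $(\tau,\mu,d)$ there. In the formula for $E$ we may replace the factor $m_0\mu$ by $\xi$, the remaining $m_0$ by $\bar m_0$, and $\tau$ by $\max\{\tau,\rho\}$. Hence, at the points $\Psi(s,r):=\gamma(s)-re(s)$ of $U$ with $s\in I$,
\[
\sigma(\Psi(s,r))=\Phi(r,v(s)),\qquad v:=(e,\ell,\mu,\bar m_0,\xi),
\]
where $\lip(\Phi)\le C$. By \eqref{vare}, \eqref{varl} and \eqref{varxi}, $\Var(v;I)\le C$.

We have $|\partial_r\Psi|=1$ and $|\partial_s\Psi|\le1+C|\omega'|$. If $v$ were smooth, we would get
\[
|\nabla\sigma|\,|\det\nabla\Psi|\le|\partial_s(\sigma\circ\Psi)|\,|\partial_r\Psi|+|\partial_r(\sigma\circ\Psi)|\,|\partial_s\Psi|\le C(|v'|+1+|\omega'|),
\]
and the integral of the right-hand side is at most $C$. We extend $\Phi$ to a globally Lipschitz map, mollify $v$, and use lower semicontinuity. Summing over the intervals $I$, we find that the total variation of $\sigma$ in $U$ is at most $C$.

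Finally, $|\sigma|\le C\tau$ and $\tau$ is continuous. So $(1-\varepsilon/|\sigma|)^+\sigma$ vanishes in a neighbourhood of $\{\tau=0\}$ in $\Omega_\rho$. It is a $1$-Lipschitz function of $\sigma$, so its variation in the interior of $\Omega_\rho$ is at most $C$. We conclude by letting $\varepsilon\to0$.
\end{proof}

\begin{oss}
In the setting of Proposition \ref{bv}, the characteristic set $\{\sigma=0\}=\{\tau=0\}$ has length at most $C$ in $\Omega_\rho$. Indeed, it is covered there by the continuous curves $p=\gamma-\ell e$, $s\in I$.
\end{oss}

\begin{proof}[Proof of Theorem \ref{convex}]
By Proposition \ref{formula}, only (i) and (ii) remain.

\emph{Step 1: approximation.}
Choose smooth domains $\Omega_j$ of positive curvature, with the same perimeter as $\Omega$, whose arc-length parametrizations converge uniformly to $\gamma$. Let $g_j$ be mollifications of $g$ in the variable $s$, multiplied by $|\Omega_j|/|\Omega|$. By \eqref{g} they correspond to smooth data $\varphi_j$.

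The measures $f_j^+-f_j^-$ converge weakly to $f^+-f^-$. By the Arzel\`a--Ascoli theorem, the maxima in Theorem \ref{OT} converge as well. So any weak limit of the optimal measures $\sigma_j$ is admissible for $(\Omega,\varphi)$ and has minimal mass. By uniqueness, $\sigma_j$ converges weakly to $\sigma_u$.

\emph{Step 2: proof of} (i).
If $\varphi'\in\BV$, then $g\in\BV$, because $\nu\in\BV$. Proposition \ref{bv} applies to $\sigma_j$ with uniform constants, and lower semicontinuity gives $\nabla u\in\BV_\loc$.

Suppose that the functions $w_y^-$ exist; the case of $w_y^+$ is symmetric. Then $\varphi$ is Lipschitz, and the centred second differences in $s$ satisfy
\begin{equation}\label{second}
\Delta_h^2\varphi\ge-Q\,|\Delta_h^2\gamma| .
\end{equation}
The left-hand side has zero integral, and $\int|\Delta_h^2\gamma|\ud s\le2\pi h^2$. Thus $\int|\Delta_h^2\varphi|\ud s\le4\pi Qh^2$, and $\varphi'\in\BV$.

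\emph{Step 3: proof of} (ii).
By Step 1 we may assume that the data are smooth and $\kappa>0$. Then $\theta$ is a periodic Lipschitz function, $m_0=0$, and \eqref{ode} gives
\[
\theta'\ge\sin\theta\,\frac{m-2\ell}{\ell^2}.
\]
If $\sin\theta<g_0/(4\diam\Omega)$ at some point, then $m>2\diam\Omega$ nearby, and $\theta$ is strictly increasing there. This cannot happen at a maximum or a minimum of $\theta$. Hence $\sin\theta\ge g_0/(4\diam\Omega)$ everywhere. By \eqref{split},
\[
D\le2\tau+2\mu\le2m=\frac g{\sin\theta}\le4\,\frac{g_1}{g_0}\diam\Omega .\qedhere
\]
\end{proof}

\section{The bounded slope condition and sharpness}\label{secbsc}

We recall some facts from \cite[Sections 5 and 6]{PSTV}. An affine function $L$ is the unique minimizer of $\area_L$. Under the B.S.C., the solution $u$ of \eqref{P} is Lipschitz, minimizes $\area_\varphi$, and satisfies $w_y^-\le u\le w_y^+$. If $\varphi$ is not affine, then $\Omega$ is convex, and $\varphi$ is affine on each segment of $\partial\Omega$.

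\begin{proof}[Proof of Theorem \ref{main}]
The comparison with $w_y^\pm$ gives
\begin{equation}\label{bar}
|u(z)-\varphi(y)|\le Q|z-y|\qquad\text{for }z\in\overline\Omega,\ y\in\partial\Omega .
\end{equation}
This settles the case of affine data, so let $\Omega$ be convex.

\emph{Step 1: regularity of the gradient.}
Theorem \ref{convex}(i) gives $\nabla u\in\BV_\loc$. The two-sided form of \eqref{second} is $|\Delta_h^2\varphi|\le Q|\Delta_h^2\gamma|$. So $\varphi$ is of class $C^{1,1}$ if $\partial\Omega$ is, and Theorem \ref{holder} applies with $\alpha=1$.

\emph{Step 2: comparison with an affine function $L$.}
Every component $U$ of $\{u>L\}$ or of $\{u<L\}$ in $\overline\Omega$ meets $\partial\Omega$. Otherwise $v:=(u-L)\mathbf 1_U$ is Lipschitz, vanishes on $\partial\Omega$, and satisfies $\area(u-v)+\area(L+v)=\area(u)+\area(L)$. Then $L+v$ minimizes $\area_L$, which forces $v=0$.

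Now let $a:=\nabla L$ satisfy $|a|>Q$. Then $\varphi-L$ cannot take the same value at three non-collinear points $y_1,y_2,y_3$. Indeed, after relabelling, either $a$ or $-a$ is a nonnegative combination of $y_2-y_1$ and $y_3-y_1$. The inequalities
\[
\nabla w_{y_1}^-\cdot(y_i-y_1)\le a\cdot(y_i-y_1)\le\nabla w_{y_1}^+\cdot(y_i-y_1)
\]
would then give $|a|^2\le Q|a|$.

If $\{\varphi>L\}$ were disconnected, then $\varphi-L-\varepsilon$ would change sign at least four times for small $\varepsilon>0$. The corresponding zeros would be collinear. They would thus lie on a segment of $\partial\Omega$, where $\varphi$ is affine, and this is impossible. We conclude that $\{u>L\}$ is connected in $\overline\Omega$, hence path connected.

\emph{Step 3: the Lipschitz constant.}
Suppose that $u(z_1)-u(z_0)>Q'|z_1-z_0|$ for some $z_0,z_1\in\Omega$ and $Q'>Q$. Let $y_0\in\partial\Omega$ be such that $z_0\in[y_0,z_1]$. Let $L$ have gradient $Q'(z_1-z_0)/|z_1-z_0|$, with $L(z_0)$ slightly larger than $u(z_0)$. Then $u>L$ at $z_1$ and, by \eqref{bar}, at $y_0$. For $\lambda\in\R$ put
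\[
L_\lambda(z):=L(z)+\lambda\,(z_1-z_0)^*\cdot(z-z_0).
\]

By Step 2 there is a path from $y_0$ to $z_1$ in $\{u>L_\lambda\}$. The increment of $\arg(z-z_0)$ along it does not depend on the path, because $z_0$ can be joined to $\partial\Omega$ in $\{u<L_\lambda\}$. The increment is locally constant in $\lambda$, hence constant. But as $\lambda\to\pm\infty$ the set $\{u>L_\lambda\}$ eventually misses the half-line from $z_0$ with direction $\pm(z_1-z_0)^*$. So the increment equals $\pi$ in one case and $-\pi$ in the other. This contradiction proves that $\lip(u)\le Q$.
\end{proof}

We close with the examples announced in the Introduction.

\begin{es}[A jump of the gradient]\label{exjump}
Let $\Omega$ be the unit disc and $\varphi:=2\sqrt2\,x_1x_2$. Up to normalization this is a boundary curve considered by Pauls \cite{Pa}, whose minimizer is discussed in \cite[Example 7.3]{CHY}. Our point is that this minimizer is not of class $C^1$.

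The segments
\[
z(s,t):=(1-t)(0,\sqrt2\sin s)+t(\cos s,\sin s),\qquad|s|\le\pi/4,\quad0\le t\le1,
\]
foliate the right half-disc minus two caps. On them we set $u(z(s,t)):=\sqrt2\,t\sin2s$, and we let $e$ be their direction. The upper cap is cut off by the chord $s=\pi/4$. There we set $u:=2\sqrt2\,x_1x_2+|z|^2-1$, and we let $e$ be the unit vector along $(1,1-\sqrt2)$, which is the direction of that chord. We extend $u$ as an odd function of each variable, and $e$ by reflection. Then $u$ is Lipschitz and has trace $\varphi$.

In the cap, $\sigma_u=\big((2+2\sqrt2)x_1+2x_2\big)(1,1-\sqrt2)$. On the segments, $(\nabla u+\xva)\cdot\partial_tz=0$, so $\sigma_u$ is a multiple of $e$. This multiple is nonnegative, because $\sigma_u=0$ for $t=0$ and $\dive\sigma_u=4$. In each half-disc $e$ is a Lipschitz unit field with straight integral lines, so it is curl-free. Its vertical component is continuous across $\{x_1=0\}$. Hence $e=-\nabla\psi$ for a $1$-Lipschitz function $\psi$, and $u$ is the minimizer by Remark \ref{calib}.

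The function $u$ is smooth on each side of the chord $s=\pi/4$. At the midpoint of this chord the two limits of $\nabla u$ are
\[
(1+\sqrt2,\ 1)\qquad\text{and}\qquad\big(1+\tfrac32\sqrt2,\ 2+\tfrac12\sqrt2\big).
\]
So $u\notin C^1(\Omega)$ and $u\notin W^{2,1}_\loc(\Omega)$.
\end{es}

In the next two examples we use Miranda's theorem \cite{Mi}: on a uniformly convex domain, the restriction of a $C^{1,1}$ function satisfies the B.S.C.

\begin{es}[Sharpness of the exponent]\label{exholder}
Fix $\alpha\in(0,2]$. Let $\Omega$ be the convex domain, symmetric about both axes, whose boundary point $y(a)$ with normal $\nu(a)=(\cos a,\sin a)$ has radius of curvature $r(a):=1+|\sin a|^\alpha$. For $0<a<\pi$, the normal at $y(a)$ meets the $x_1$-axis at a point $(P(a),0)$, at distance $\ell(a)$ from $y(a)$, where
\[
\ell(a)=1+\frac{|\sin a|^\alpha}{1+\alpha},\qquad P'(a)=-\frac\alpha{1+\alpha}(\sin a)^{\alpha-1}.
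\]
Since $P$ is strictly monotone, the only normals through $(P(a),0)$ are those at $y(\pm a)$, $y(0)$ and $y(\pi)$. Since $|\ell'|<|P'|$, the nearest boundary points are $y(\pm a)$.

The nearest point projection sends $4\LL^2\res\Omega$ to $g\HH^1\res\partial\Omega$, with $g:=4\ell-2\ell^2/r>0$. Define $\varphi$ by \eqref{g}. The data are of class $C^{1+\alpha}$, and $\psi=\dist(\cdot,\partial\Omega)$ is a potential. For small $a>0$ the point $z_a:=y(a)-\nu(a)$ satisfies
\[
\tau(z_a)=\frac{(\sin a)^\alpha}{1+\alpha},\qquad|z_a-z_0|\le\int_0^a(r-1)\le a^{1+\alpha}.
\]
We have $\tau(z_0)=0$, so $\sigma(z_0)=0$. On the other hand,
\[
|\sigma(z_a)|\ge2\tau(z_a)\ge c\,|z_a-z_0|^{\alpha/(1+\alpha)} .
\]
Thus the exponent $\beta$ cannot be increased at the interior point $z_0$. For $\alpha=1$ the B.S.C.\ holds and $\beta=1/2$. For $\alpha=2$ the data are analytic and $\beta=2/3$.
\end{es}

\begin{es}[Infinite variation near the boundary]\label{exglobal}
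Let $\Omega$ be the unit disc and $\gamma(s)=(\cos s,\sin s)$. Let $j$ be an increasing homeomorphism of $[0,\pi]$, of class $C^{1,1}$, such that for small $x\neq0$
\[
j'(\tfrac\pi2+x)=x^2\exp(-1/|x|)\,\big(2+\sin\exp(1/|x|)\big).
\]
Then $|j''(\frac\pi2+x)|=|\cos\exp(1/|x|)|+O(\exp(-1/|x|))$. So $\int_I|j''|\log(1/j')\ud s=\infty$ for every small interval $I$ about $\pi/2$.

The chords from $\gamma(-j(s))$ to $\gamma(s)$, $0<s<\pi$, foliate $\Omega$. They have length $\ell=2\sin\frac{s+j}2$. Their direction field is locally Lipschitz and curl-free, so it equals $-\nabla\psi$ with $\psi$ $1$-Lipschitz. Put
\[
g:=\sin s\quad\text{on }[-\pi,0],\qquad g:=j'\sin j+\ell^2(1+j')\quad\text{on }[0,\pi].
\]
Moving mass along the chords sends $f^+$ to $f^-$. So \eqref{g} defines a datum $\varphi$, and $\psi$ is a potential for it. Since $g$ is Lipschitz on the circle, $\varphi$ satisfies the B.S.C.

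We have $m_0=\sin j/\ell$ and $\mu=(m_0+\ell)j'$. At $z=(1-t)\gamma(-j(s))+t\gamma(s)$, formula \eqref{D} becomes
\[
D=2t\ell+\frac{2(m_0+t\ell)j'}{h},\qquad h:=(1-t)j'+t .
\]
This function is locally Lipschitz in $\Omega$. For $s\in I$ we have $m_0,\ell\ge c$ and $j'\le1$. Therefore
\[
|\partial_sD|\ge c\,|j''|\,\frac t{h^2}-C,\qquad\int_0^1\frac t{h^2}\ud t\ge\frac14\log\frac1{j'} .
\]
The area element is $\frac12\ell^2h\ud s\ud t$, and $|\partial_sz|\le h$. Hence
\[
\int_\Omega|\nabla D|\ud\LL^2\ge c\int_I\int_0^1|\partial_sD|\ud t\ud s=\infty ,
\]
and $\nabla u\notin\BV(\Omega;\R^2)$.
\end{es}

\begin{oss}
Let $\Omega\subset\{x_1>0\}$ and let $h$ be absolutely continuous and nondecreasing. The function $u=2x_1x_2+h(x_2)$ is calibrated by $\psi=-x_1$ as in Remark \ref{calib}. With $h$ Lipschitz and $h'\notin\BV_\loc$, we see that the hypothesis on $\varphi'$ in Theorem \ref{convex}(i) cannot be omitted. Convexity cannot be omitted either. Take $h(x_2)=x_2^{1/3}$ and a smooth domain whose boundary crosses $\{x_2=0\}$ only along arcs $x_2=\pm(x_1-c)^3$. The datum is then smooth, but $u$ is not locally Lipschitz.
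\end{oss}

\end{document}
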